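\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}
\title{Local limit theorems for exit times of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60G50; Secondary 60G40, 60G51.}

\begin{abstract}
Let $\tau_x$ be the first time at which a random walk in $\R^d$, started at
$x$, leaves a set $D$. For every symmetric walk and every convex $D$ we bound
the $k$-th differences, with step two, of $\P(\tau_x>n)$ by
$C(d,k)n^{-k}\P(\tau_x>n/2)$. No moment or regularity condition is imposed.
It follows that, for aperiodic symmetric walks, every scaling limit for the
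tail of $\tau_x$ is accompanied by a local limit theorem. We reach the same
conclusion for asymptotically stable walks and almost arbitrary sets. In
particular, we find the asymptotic behavior of $\P(\tau_x=n)$ for lattice and
non-lattice walks in convex cones.
\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose steps are
independent copies of a random vector $X\in\R^d$ with characteristic function
$\varphi$. For a Borel set $D\subset\R^d$ and $x\in\R^d$ put
\[
\tau_x:=\min\{n\ge1:\ x+S_n\notin D\}.
\]
If $D=(0,\infty)$, then $\tau_0$ is the first weak descending ladder epoch.
Rogozin \cite{Rog} proved that its tail varies regularly with index $\rho-1$
whenever $\P(S_n>0)\to\rho\in(0,1)$.

Denisov and Wachtel \cite{DW15,DW19} obtained a multidimensional counterpart.
Let $D\ne\R^d$ be an open convex cone, and let $p$ be the degree of the
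positive harmonic function in $D$ that vanishes on the boundary. Suppose that
\begin{equation}\label{mom}
\E X=0,\qquad \operatorname{Cov}X=I,\qquad
\E|X|^{p'}<\infty\ \text{ for some }p'>2\text{ with }p'\ge p.
\end{equation}
Then there are a constant $\varkappa>0$ and a harmonic function $V$ of the
killed walk such that, for all $x\in D$ with $V(x)>0$,
\begin{equation}\label{conetail}
\P(\tau_x>n)\sim\varkappa V(x)n^{-p/2}\quad\text{as }n\to\infty.
\end{equation}

In these problems, and in many others, one knows that
\begin{equation}\label{tail}
\P(\tau_x>n)\ \text{ varies regularly with some index }-\gamma,
\end{equation}
and formal differencing suggests that
\begin{equation}\label{local}
\P(\tau_x=n)=\frac{\gamma+o(1)}{n}\,\P(\tau_x>n)\quad\text{as }n\to\infty.
\end{equation}
Vatutin and Wachtel \cite{VW07,VW09} established \eqref{local} for the ladder
epochs of asymptotically stable walks. They also pointed out
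\cite[Section~5]{VW07} that the step from \eqref{tail} to \eqref{local} should
not require a limit law for $S_n$. Their proof uses such a law, and it also
uses the Wiener--Hopf factorization, which is tied to the half-line.

Our purpose is to justify this step in every dimension and for general sets.
For symmetric walks and convex sets we do so without any assumption on the
tails of $X$. Symmetry can be replaced by the bounded angular ratio condition
(see \cite{BJR}): for some $M\ge1$,
\begin{equation}\label{sector}
|1-\varphi(\theta)|\le M(1-|\varphi(\theta)|)\quad\text{for all }\theta\in\R^d.
\end{equation}
For a sequence $u$ write $\nabla_ru(n):=u(n)-u(n+r)$. Our principal result is
the following distribution-free estimate.

\begin{theorem}\label{T1}
Let $D$ be convex and let $k\ge1$. If $X$ is symmetric, then, for all
$x\in\R^d$ and $n\ge1$,
\begin{equation}\label{main}
\bigl|\nabla_2^k\,\P(\tau_x>n)\bigr|\le\frac{C(d,k)}{n^k}\,\P(\tau_x>n/2).
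\end{equation}
In particular, $\P(\tau_x=n+1)\le C(d,1)\,n^{-1}\P(\tau_x>n/2)$. If $X$
satisfies \eqref{sector} instead, then \eqref{main} holds with $\nabla_1$ in
place of $\nabla_2$ and with a constant $C(d,k,M)$.
\end{theorem}

The local theorem needs three definitions. Let $G$ be the closed group
generated by the support of $X$. We call $X$ \emph{aperiodic} if $G$ spans
$\R^d$ and $X$ is not concentrated on a coset of a proper closed subgroup of
$G$. In suitable coordinates $G=\R^a\times\Z^{d-a}$, and we put
$B_s:=(-s,s)^a\times\{0\}$.

Given $\kappa\in(0,1]$, we call a set $A\subset G$ \emph{$\kappa$-thick} if,
for all $y\in A$ and $s\in(0,1]$, the set $A\cap(y+B_s)$ contains a translate
of $B_{\kappa s}$. In the lattice case $a=0$ \emph{every} set is thick. If $D$
is convex, then $G\setminus D$ is $1/3$-thick, as one sees by taking a
separating hyperplane. If $G=\R^d$, the complement of a uniformly Lipschitz
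domain is thick.

Finally, we write $X\in\mathcal D$ if, for some numbers $c_n>0$, the vectors
$S_n/c_n$ converge in distribution to a stable law with a continuous density
$g$ such that $g(0)>0$. All indices $\alpha\in(0,2]$ are allowed.

\begin{theorem}\label{T2}
Let $X$ be aperiodic, and assume one of the following:
\begin{itemize}
\item[(a)] $X$ is symmetric and $D$ is convex;
\item[(b)] $X$ satisfies \eqref{sector} and $D$ is convex;
\item[(c)] $X\in\mathcal D$ and $G\setminus D$ is $\kappa$-thick, with
$\kappa$ fixed.
\end{itemize}
Then, as $m/n\to0$ with $m\ge1$, uniformly in $D$ and in $x\in G$,
\begin{equation}\label{equi}
\P(\tau_x=n)=\P(\tau_x=n+m)+o\Bigl(\frac{\P(\tau_x>n/3)}{n}\Bigr).
\end{equation}
Consequently, \eqref{tail} implies \eqref{local}.

More generally, let $x$ and $D$ depend on $n$, and suppose that for some
$b_n>0$ the ratio $\P(\tau_x>nt)/b_n$ has a finite limit $L(t)$ for a dense
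set of $t>0$. Then $L$ extends to a continuously differentiable function and,
locally uniformly in $t>0$,
\begin{equation}\label{scaling}
\frac{n}{b_n}\,\P(\tau_x=[nt])\to-L'(t)\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

Starting points outside $G$ are handled by translating $D$. Hence
Theorem~\ref{T2}(c) and \eqref{conetail} give the local theorem for cones.

\begin{theorem}\label{T3}
Let $D\neq\R^d$ be an open convex cone, and let $X$ be aperiodic and satisfy
\eqref{mom}. Then, for every $x\in D$ with $V(x)>0$,
\[
\P(\tau_x=n)\sim\frac p2\,\varkappa V(x)\,n^{-p/2-1}\quad\text{as }n\to\infty.
\]
\end{theorem}

Since the constant in Theorem~\ref{T1} does not depend on the walk, the
estimate passes to continuous time.

\begin{theorem}\label{T4}
Let $Z$ be any symmetric L\'evy process in $\R^d$, let $D$ be closed and
convex, and put $\zeta_x:=\inf\{t>0:\,x+Z_t\notin D\}$. Then $\P(\zeta_x>t)$
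is infinitely differentiable in $t>0$, and
\[
\Bigl|\frac{d^k}{dt^k}\P(\zeta_x>t)\Bigr|\le\frac{C(d,k)}{t^k}\,\P(\zeta_x>t/2).
\]
\end{theorem}

Earlier local theorems concern mainly half-lines and finite sets. For the
ladder epochs of continuous symmetric walks, \eqref{local} follows from Sparre
Andersen's formula. Eppel \cite{Epp} treated walks with finite variance. After
\cite{VW07,VW09}, Doney \cite{Don} allowed the starting point to grow; see
also Grama and Xiao \cite{GX}, and Doney and Rivero \cite{DR} for L\'evy
processes. Thus, for the half-line, Theorem~\ref{T2}(c) is largely a new proof
of known results. Hitting times of finite sets were studied by Kesten
\cite{Kes} and Uchiyama \cite{Uch}. Kwa\'snicki, Ma\l ecki and Ryznar
\cite{KMR} estimated the derivatives in Theorem~\ref{T4} for a class of
subordinate Brownian motions on the half-line. In cones, the closest work is
that of Raschel and Tarrago \cite{RT} on the local behavior of lattice walks
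near the boundary. We know of no earlier proof of Theorem~\ref{T3} in the
generality of \eqref{conetail}.

For walks without killing, Theorem~\ref{T1} has a well-known predecessor:
$\sup_y|\P(S_n\le y)-\P(S_{n+2}\le y)|\le C/n$ for all symmetric walks on the
line. See Arak and Zaitsev \cite{AZ}, and G\"otze and Zaitsev \cite{GZ} for
polyhedra. From that theory we take Arak's principle that large concentration
forces structure. Lemma~\ref{Lstruct} is a weak form of it.

Time regularity is also a classical subject in semigroup theory. Dungey
\cite{Dun} treats discrete heat kernels with Gaussian bounds, and Gl\"uck
\cite{Glu} shows that analyticity of positive semigroups is inherited under
domination. The lattice case of Theorem~\ref{T2}(c) is close in spirit to
these results. They do not apply to general symmetric or non-lattice walks,
which need not have such regularity in total variation.

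\section{Auxiliary results}

\subsection{Notation}

The letter $C$ stands for positive constants whose value may change. In
Sections \ref{Sconc} and \ref{SP1} they depend only on $d$, $M$ and the
integers $k$, $\beta$ fixed there. Elsewhere they may depend on $\kappa$ and
on the law of $X$, but not on $D$ or $x$. We write $\|\cdot\|$ for the
supremum norm and for the corresponding operator norm.

To prove both parts of Theorem~\ref{T1} at once, put $r=2$, $M=1$ and
$\Sigma=[-1,1]$ in the symmetric case. Under \eqref{sector} put $r=1$ and
$\Sigma=\{z\in\mathbb C:\,|1-z|\le M(1-|z|)\}$. In both cases $\Sigma$ is
compact and convex, it contains $0$ and all values of $\varphi$, and
\begin{equation}\label{Sigma}
|1-z^m|\le Mm(1-|z|)\quad\text{for }z\in\Sigma,\ m\in r\N.
\end{equation}
Define the killed transition operator by
\[
Tf(y):=1_D(y)\,\E[f(y+X);\,y+X\in D].
\]
Then $\|T\|\le1$, and $T^n1(y)=\P(y+S_j\in D,\ 0\le j\le n)$ for $n\ge1$. For
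a real random variable $Y$ let $Q(Y):=\sup_y\P(y\le Y\le y+1)$.

\subsection{Basic lemmas}\label{Sconc}

In the first two lemmas we assume only that $\varphi$ takes its values in
$\Sigma$.

\begin{lemma}\label{LL2}
For $t,\ell\ge1$ and $m\in r\N$, the norm of $T^t(I-T^m)^\ell$ on $L^2(\R^d)$
is at most $12(M\ell m/t)^\ell$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$. By Plancherel's formula, $\langle Tf,f\rangle$ is the
integral of $\varphi$ against a positive measure of mass $\|1_Df\|_2^2\le1$.
So the numerical range of $T$ lies in $\Sigma$. By Crouzeix's theorem
\cite{Cro}, the norm of a polynomial in a bounded Hilbert space operator is at
most $12$ times the supremum of its modulus on the numerical range. By
\eqref{Sigma}, on $\Sigma$ we have
\[
|z^t(1-z^m)^\ell|\le(Mm)^\ell|z|^t(1-|z|)^\ell\le(M\ell m/t)^\ell.\qedhere
\]
\end{proof}

The next lemma says that if one interval carries a little mass at time $n$,
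then a few intervals carry almost all the mass at much earlier times.

\begin{lemma}\label{Lstruct}
Let $\xi\in\R^d$ and $Q(\langle\xi,S_n\rangle)\ge\varepsilon>0$. Then there is
a union $A$ of at most $20\varepsilon^{-2}$ intervals of length one such that
\[
\P(\langle\xi,S_t\rangle\notin A)\le\frac{Mt}{n}\log\frac2{\varepsilon^2}
\quad\text{for all }t\in r\N.
\]
\end{lemma}

\begin{proof}
Put $Y_t=\langle\xi,S_t\rangle$ and $\phi(\theta)=\varphi(\theta\xi)$, and let
$Y_n'$ be an independent copy of $Y_n$. The function $(1-|y|/2)^+$ is the
characteristic function of a symmetric probability measure $w$. Hence
\[
H(y):=\E\bigl(1-|y-Y_n+Y_n'|/2\bigr)^+
=\int\cos(\theta y)|\phi(\theta)|^{2n}w(d\theta)\le H(0).
\]
Moreover, $H(0)\ge\frac12\P(|Y_n-Y'_n|\le1)\ge\varepsilon^2/2$.

Let $A$ be the union of those intervals $[j,j+1)$, $j\in\Z$, that contain a
point where $H\ge H(0)/2$. For each such $j$ we have
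$\P(Y_n-Y_n'\in[j-2,j+3))\ge\varepsilon^2/4$. So there are at most
$20\varepsilon^{-2}$ of them.

Consider the probability measure $\pi=|\phi|^{2n}w/H(0)$. By Markov's
inequality, \eqref{Sigma} and Jensen's inequality,
\begin{align*}
\P(Y_t\notin A)&\le2\,\E\Bigl[1-\frac{H(Y_t)}{H(0)}\Bigr]
=2\int(1-\operatorname{Re}\phi^t)\,d\pi\le2Mt\int(1-|\phi|)\,d\pi\\
&\le\frac{Mt}n\int\log|\phi|^{-2n}\,d\pi\le\frac{Mt}n\log\frac1{H(0)}.\qedhere
\end{align*}
\end{proof}

For a convex set $K\subset\R^d$ let $\Sh_RK$ be the set of points at distance
less than $R$ both from $K$ and from its complement. We now pass from slabs to
such shells. The decoupling step is standard; for related Littlewood--Offord
bounds for sets in convex position see \cite{FKS}.

\begin{lemma}\label{Lshell}
Suppose that $Q(\langle\xi,S_n\rangle)\le\varepsilon$ for all unit vectors
$\xi$. Then, for every convex $K$ and every $R\ge1$,
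\[
\P\bigl(S_{(d+1)n}\in\Sh_RK\bigr)\le C(R\varepsilon)^{2^{-d-1}}.
\]
\end{lemma}

\begin{proof}
Let $Y_0,Y_0',\dots,Y_d,Y_d'$ be independent copies of $S_n$. Put
$w_i=(Y_i-Y_i')/2$ and $c=\sum_i(Y_i+Y_i')/2$. Applying the Cauchy--Schwarz
inequality in each of the $d+1$ variables in turn, we get
\begin{equation}\label{CS}
\P(Y_0+\dots+Y_d\in\Sh_RK)^{2^{d+1}}
\le\P\Bigl(c+\sum_i\pm w_i\in\Sh_RK\text{ for all signs}\Bigr).
\end{equation}
Call $(w_0,\dots,w_d)$ generic if each $w_i$ is at distance greater than $R$
from the linear span of any $d-1$ of the others. Conditioning on everything
except $Y_i$, we see that genericity fails with probability at most
$CR\varepsilon$. It remains to show that genericity excludes the event on the
right of \eqref{CS}.

In a generic family any $d$ vectors are linearly independent. Hence
$\sum_i\lambda_iw_i=0$ for some $\lambda_i$ that are all nonzero. Changing the
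signs of some $w_i$, we may assume that all $\lambda_i>0$. Put
$v=c+\sum_iw_i$, and let $Z=c+\sum_i[-w_i,w_i]$ be the convex hull of the
points in \eqref{CS}.

The outer unit normal $\xi$ to a facet of $Z$ is orthogonal to $d-1$ of the
$w_i$. Its scalar products with the remaining two have opposite signs and
moduli greater than $R$. Therefore
\[
\max_{z\in Z}\langle\xi,z-v\rangle
=\sum_i\bigl(|\langle\xi,w_i\rangle|-\langle\xi,w_i\rangle\bigr)>2R.
\]
Thus $Z$ contains a ball with center $v$ and radius greater than $2R$.

Suppose that all the points in \eqref{CS} lie in $\Sh_RK$. Then there is
$y\notin K$ with $|y-v|<R$. Separating $y$ from $K$, we find a unit vector $e$
with $\langle e,z-v\rangle<R$ for $z\in K$. By convexity, $Z$ lies in the
$R$-neighborhood of $K$. Hence $\langle e,z-v\rangle<2R$ on $Z$, which is a
contradiction.
\end{proof}

\subsection{Lemmas on thick sets}

This subsection is needed only for Theorem~\ref{T2}. Here $X$ is aperiodic,
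$G\setminus D$ is $\kappa$-thick, and $h:=\kappa/2$. All sets and functions
are considered on $G$, and $|A|$ denotes the Haar measure of $A$. Put
\[
W_n:=\{y\in G:\ \tau_y=n\},\qquad f_n(y):=\P(y\in W_n),\qquad
f_n^*(y):=\P(y\in W_n+B_h).
\]
Thus $f_n(y)=\P(\tau_y=n)\le f_n^*(y)$. Let $\partial_\eta A$ be the set of
those $y$ for which $y+B_\eta$ meets both $A$ and its complement. The events
involving these sets are built from countably many projections of Borel sets,
so they are universally measurable.

\begin{lemma}\label{Lpor}
There is a function $\omega(\eta)$, tending to $0$ as $\eta\to0$, such that
$|\partial_\eta A\cap(y+B_1)|\le\omega(\eta)|B_1|$ for all $y$ and all
$h$-thick sets $A$.
\end{lemma}

\begin{proof}
If $a=0$, then $\partial_\eta A$ is empty. For $a\ge1$ we use the usual
porosity argument. Consider a cube $z+B_s$ with $s\le1$. If $z+B_{s/2}$ meets
$A$, then $A\cap(z+B_s)$ contains a cube of side $hs$. Otherwise
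$(z+B_s)\setminus A$ contains such a cube.

Fix an integer $N\ge8/h$ and divide $z+B_s$ into $N^a$ equal cubes. By the
above, one of them misses $\partial_\eta A$ as long as $\eta\le2s/N$.
Iterating, we may take $\omega(\eta)=(1-N^{-a})^j$ whenever $\eta\le N^{-j}$.
\end{proof}

Let $\Delta(l,m)$ be the smallest number such that
\begin{equation}\label{Delta}
|\E\psi(y+S_l)-\E\psi(y+S_{l+m})|\le\Delta(l,m)\,\|f_k^*\|
\end{equation}
for $\psi=f_k$ and $\psi=f_k^*$, all $k\ge1$, all $y\in G$, and all $D$ with
$\kappa$-thick complement.

\begin{lemma}\label{Lsmooth}
We have $\Delta(l,1)\to0$ as $l\to\infty$. If $X\in\mathcal D$, then
$\Delta(l,m)\to0$ as $m/l\to0$ with $m\ge1$.
\end{lemma}

\begin{proof}
Write $\psi(y)=\P(y\in W)$, where $W$ is $W_k$ or $W_k+B_h$. The set $W_k+B_h$
is $h$-thick. The set $\{y:\tau_y\le k\}$ is a union of translates of
$G\setminus D$, so it is $h$-thick too. Hence $W_k$ is a difference of two
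$h$-thick sets. In both cases Lemma~\ref{Lpor} gives
\[
|\partial_\eta W\cap(y+B_1)|\le2\omega(\eta)|B_1|.
\]
For $\eta\le1$ the set on the left is empty unless $W_k$ meets $y+B_3$.
Covering $B_3$ by translates of $B_h$, we see that the latter event has
probability at most $C\|f_k^*\|$.

Let $U_\eta$ and $U_1$ be uniform on $B_\eta$ and $B_1$, independent of each
other and of the walk. We have shown that $\chi(y):=\P(y\in\partial_\eta W)$
satisfies
\[
\|\chi\|\le C\|f_k^*\|,\qquad \E\chi(y+U_1)\le C\omega(\eta)\|f_k^*\|.
\]
Besides, $|\psi(y)-\psi(y+U_\eta)|\le\chi(y+U_\eta)$. Let $p_l$ and $\bar p_l$
be the densities of $S_l+U_\eta$ and $S_l+U_\eta+U_1$. Since
$\|p_l-\bar p_l\|_1$ does not increase in $l$, these inequalities give
\begin{equation}\label{Dbound}
\Delta(l,m)\le C\omega(\eta)+C\|p_l-\bar p_l\|_1+\|p_l-p_{l+m}\|_1.
\end{equation}

For aperiodic $X$ one has $\|\E f(\cdot-S_l)\|_1\to0$ for every $f\in L^1(G)$
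with zero integral; see \cite{Fog}. (If $\hat f$ has compact support not
containing the trivial character, this follows from the spectral radius
formula. Such $f$ are dense among the functions with zero integral.) Hence
$\|p_l(\cdot-z)-p_l\|_1\to0$ for every $z\in G$. By dominated convergence,
$\|p_l-\bar p_l\|_1\to0$ and $\|p_l-p_{l+1}\|_1\to0$. Letting $l\to\infty$ and
then $\eta\to0$ in \eqref{Dbound}, we get the first claim.

If $X\in\mathcal D$, then Stone's local limit theorem \cite{Sto} states that,
for every $\eta>0$,
\begin{equation}\label{Stone}
\sup_{y\in G}\bigl|c_l^d\,\P(S_l\in y+B_\eta)-|B_\eta|\,g(y/c_l)\bigr|\to0
\quad\text{as }l\to\infty.
\end{equation}
The sequence $c_l$ varies regularly, so $c_{l+m}/c_l\to1$ as $m/l\to0$.
Therefore $p_l(y)-p_{l+m}(y)=o(c_l^{-d})$ uniformly in $|y|\le Rc_l$, for every
$R$. As $S_l/c_l$ is tight, $\|p_l-p_{l+m}\|_1\to0$. Now \eqref{Dbound} gives
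the second claim.
\end{proof}

\begin{lemma}\label{Lpigeon}
Suppose that $\|f_k^*\|\le C_0/k$ for all $k\ge1$. Let $0<\varepsilon\le1/12$,
$l=[\varepsilon n]$ and $1\le m\le l$. Then, for all $x\in G$,
\[
|f_n(x)-f_{n+m}(x)|\le\frac{3C_0}{n}\bigl(\Delta(l,m)+12\varepsilon\bigr)
\P(\tau_x>n/3).
\]
\end{lemma}

\begin{proof}
The intervals $(t,t+2l]$ with $t=[n/3]+2lj$, $0\le j<[1/(6\varepsilon)]$, are
disjoint and lie to the left of $2n/3$. So for one of these $t$,
\[
\P(t<\tau_x\le t+2l)\le12\varepsilon\,\P(\tau_x>n/3).
\]
Put $k=n-t-l\ge n/3$. By the Markov property,
$f_{k+j}(y)=\E[f_k(y+S_j);\tau_y>j]$. For $j\le2l$, dropping the restriction
$\tau_y>j$ increases this expectation by at most $\|f_k^*\|\P(\tau_y\le2l)$.
Hence, by \eqref{Delta},
\[
|f_{k+l}(y)-f_{k+l+m}(y)|\le\frac{C_0}k\bigl(\Delta(l,m)+\P(\tau_y\le2l)\bigr).
\]
Integrating this with respect to $\P(x+S_t\in dy,\tau_x>t)$ completes the
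proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SP1}

We first estimate differences of a very high order. For them the gain in
Lemma~\ref{LL2} outweighs any polynomial loss in passing from $L^2$ to the
supremum norm. We then return to order $k$.

\subsection{Differences of high order}

We claim that for every integer $\beta\ge1$ there is $q=q(d,\beta)\ge\beta$
such that
\begin{equation}\label{high}
\|T^N(I-T^m)^q1\|\le C(m/N)^\beta\quad\text{for all }N\ge1,\ m\in r\N.
\end{equation}

\textbf{(i)} \emph{Reduction to smooth laws.} At a given point $x$, inequality
\eqref{high} involves finitely many probabilities of the form
$\P(x+S_j\in D,\,0\le j\le N')$. By inner regularity these can be approximated
simultaneously if $D$ is replaced by the convex hull of a suitable compact
subset. So it suffices to treat closed $D$.

Next replace $X$ by $X+\eta Z$, with $Z$ an independent standard normal
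vector, and $D$ by its $\sqrt\eta$-neighborhood. The probabilities converge to
the original ones as $\eta\to0$. The new characteristic function still takes
its values in $\Sigma$. Thus we may assume that $X$ has a nondegenerate normal
component.

\textbf{(ii)} \emph{Choice of coordinates.} Put
\[
\ell=d\beta2^{d+2}+1,\qquad s=3\beta,\qquad q=\ell s.
\]
The left side of \eqref{high} is at most $2^q$. We may therefore assume that
$m/N$ is smaller than a constant depending on $d$ and $\beta$. Set
\[
n=\Bigl[\frac N{d+2}\Bigr],\qquad\delta=\frac mn,\qquad
\varepsilon=\delta^{\beta2^{d+1}},\qquad t=m\lceil\delta^{-1/2}\rceil.
\]
Then $\delta\le1/2$, $t\le2n\delta^{1/2}$ and $st\le n$.

The set $\Xi:=\{\xi:\,Q(\langle\xi,S_n\rangle)\ge\varepsilon\}$ contains a
neighborhood of the origin. It is bounded because of the normal component.
Choose $\xi_1,\dots,\xi_d\in\Xi$ for which $|\det(\xi_1,\dots,\xi_d)|$ is at
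least half of its supremum over $\Xi^d$. By Cramer's rule, every $\xi\in\Xi$
has coefficients of modulus at most $2$ in this basis.

Our assumptions and \eqref{high} are invariant under invertible linear maps.
So we may take $\xi_1,\dots,\xi_d$ to be the standard basis. This has two
consequences.

First, Lemma~\ref{Lstruct} applies to each coordinate. Let $A$ be the product
of the $d$ resulting sets. Then
\begin{equation}\label{support}
|A+[0,1]^d|\le C\varepsilon^{-2d},\qquad
\max_{0\le j\le\ell}\P(S_{t+jm}\notin A)\le C\delta^{1/2}\log(1/\delta).
\end{equation}
Second, $3\sqrt d\,\xi\notin\Xi$ for every unit vector $\xi$, so that
$Q(\langle\xi,S_n\rangle)\le C\varepsilon$. Put $n'=(d+1)n$ and
$R=s\sqrt d+1$. By Lemma~\ref{Lshell},
\begin{equation}\label{shell}
\P(S_{n'}\in\Sh_RK)\le C\delta^\beta\quad\text{for every convex }K.
\end{equation}

\textbf{(iii)} \emph{A contraction estimate.} Let $Jf(x):=\E f(x+U)$, where
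$U$ is uniform on $[0,1]^d$, and let $\Lambda:=T^t(I-T^m)^\ell$. Fix $x$ and a
function $f$ with $\|f\|\le1$. Split $f=f'+f''$, where $f'$ equals $f$ on
$x+A+[0,1]^d$ and vanishes elsewhere. By Lemma~\ref{LL2} and \eqref{support},
\[
|J\Lambda f'(x)|\le\|\Lambda f'\|_2\le C\delta^{\ell/2}\varepsilon^{-d}
=C\delta^{1/2}.
\]
Expanding $\Lambda$ and using \eqref{support} again, we get
\[
|J\Lambda f''(x)|\le\sum_{j=0}^\ell\binom\ell j\P(S_{t+jm}\notin A)
\le C\delta^{1/2}\log(1/\delta).
\]
Thus $\|J\Lambda\|\le C\delta^{1/3}$, and so
\begin{equation}\label{power}
\|T^{n'}(J\Lambda)^s1\|\le C\delta^\beta.
\end{equation}

\textbf{(iv)} \emph{Removal of the smoothing.} Expand each factor $\Lambda$ in
$T^{n'}(J\Lambda)^s1(x)-T^{n'}\Lambda^s1(x)$. We obtain a linear combination
of the differences
\begin{equation}\label{diff}
T^{n'}JT^{t_1}\cdots JT^{t_s}1(x)-T^{n'}T^{t_1}\cdots T^{t_s}1(x),
\qquad t_1,\dots,t_s\ge t,
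\end{equation}
in which the moduli of the coefficients add up to $2^q$.

Put $n_0=n'$ and $n_i=n_{i-1}+t_i$, and introduce the random sets
\[
K_i:=\bigcap_{j=n_{i-1}}^{n_i}\bigl(D-x-(S_j-S_{n'})\bigr),\qquad1\le i\le s.
\]
They are convex and independent of $S_{n'}$. The second term in \eqref{diff}
is the probability that $x+S_j\in D$ for $0\le j\le n'$ and $S_{n'}\in K_i$
for all $i$. In the first term the latter conditions become
$S_{n'}+U^{(1)}+\dots+U^{(i)}\in K_i$, where the $U^{(i)}$ are independent
copies of $U$.

If exactly one of these two events occurs, then $S_{n'}\in\Sh_RK_i$ for some
$i$. By \eqref{shell}, the modulus of \eqref{diff} is at most $C\delta^\beta$.
Together with \eqref{power} this gives
\[
\|T^{n'+st}(I-T^m)^q1\|=\|T^{n'}\Lambda^s1\|\le C\delta^\beta.
\]
Since $n'+st\le N$, $\|T\|\le1$ and $\delta\le Cm/N$, claim \eqref{high}
follows.

\subsection{Lowering the order}

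We follow the classical proof of Marchaud's inequality. Fix $N\ge1$ and put
$v_j(m):=\|T^N(I-T^m)^j1\|\le2^j$. We have $2^j-(1+z)^j=(1-z)P_j(z)$, where
the polynomial $P_j$ has nonnegative coefficients with sum $j2^{j-1}$. Hence
\[
2^j(1-z)^j=(1-z^2)^j+P_j(z)(1-z)^{j+1}.
\]
Substituting $z=T^m$ gives $v_j(m)\le2^{-j}v_j(2m)+\frac j2v_{j+1}(m)$. By
iteration,
\begin{equation}\label{March}
v_j(m)\le\frac j2\sum_{i=0}^\infty2^{-ij}v_{j+1}(2^im),\qquad j\ge1.
\end{equation}
Suppose that $v_{j+1}(m)\le C\min(1,m/N)^b$ for all $m\in r\N$, where $b>0$
and $b\ne j$. Then \eqref{March} gives the same bound for $v_j$ with the
exponent $\min(b,j)$.

By \eqref{high} with $\beta=k+1$, the bound holds for $v_q$ with $b=k+1/2$. It
therefore holds with this exponent for $v_{q-1},\dots,v_{k+1}$, and with the
exponent $k$ for $v_k$. Taking $m=r$, we conclude that
\[
\|T^N(I-T^r)^k1\|\le CN^{-k}\quad\text{for all }N\ge1.
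\]
For $n\ge2$ and $l=[n/2]$ the Markov property gives
\[
\nabla_r^k\,\P(\tau_x>n)=\E\bigl[T^{n-l}(I-T^r)^k1(x+S_l);\ \tau_x>l\bigr].
\]
The last two formulas prove the theorem for $n\ge2$. The case $n=1$ is
trivial.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{Proof of (\ref{equi}) in cases (a) and (b)}

In case (b) we sum the estimate of Theorem~\ref{T1} with $k=2$. This bounds
$|f_n(x)-f_{n+m}(x)|$ by $Cmn^{-2}\P(\tau_x>n/3)$ for $n\ge3$, as required.

In case (a) the same argument gives, for even $m$,
\[
|f_n(x)+f_{n+1}(x)-f_{n+m}(x)-f_{n+m+1}(x)|\le Cmn^{-2}\,\P(\tau_x>n/3).
\]
It is therefore enough to prove \eqref{equi} for $m=1$. By Lemmas
\ref{Lsmooth} and \ref{Lpigeon}, this reduces to the bound
\begin{equation}\label{star}
\|f_n^*\|\le C/n\quad\text{for all }n\ge1.
\end{equation}

The vector $X$ is symmetric and is not concentrated on a hyperplane. By
compactness of the unit sphere, there are $\nu\ge1$ and $c>0$ such that
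$\P(\langle e,S_\nu\rangle>2\sqrt d)\ge c$ for all unit vectors $e$.

Let $D'$ be the open $\sqrt d$-neighborhood of $D$, and let $\tau'_x$ be the
exit time from $D'$. Suppose that $\tau_{x+z}=n$ for some $z\in B_h$. Then
$\tau'_x\ge n$. Separating $x+z+S_n$ from $D$, we also find a unit vector $e$
with $\langle e,y-x-S_n\rangle\le2\sqrt d$ for all $y\in D'$. Hence
\[
cf_n^*(x)\le\P(n\le\tau'_x\le n+\nu).
\]
Theorem~\ref{T1}, applied to the convex set $D'$, now yields \eqref{star}.

\subsection{Proof of (\ref{equi}) in case (c)}\label{Sc}

By Lemmas \ref{Lsmooth} and \ref{Lpigeon} it again suffices to prove
\eqref{star}. We shall show that a nearly maximal value of $nf_n^*(x)$
persists for a time of order $n$, whereas $\sum_nf_n^*(x)$ is bounded.

By \eqref{Stone} and $g(0)>0$, there are $\nu\ge1$ and $c\in(0,1]$ such that
$\P(S_\nu\in z+B_h)\ge c$ for all $z\in B_2$. If $y+B_h$ meets $G\setminus D$,
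then $G\setminus D$ contains $y+z+B_{2h}$ for some $z\in B_2$. So, with
probability at least $c$, the whole set $y+S_\nu+B_h$ lies outside $D$.

For a given $x$ consider the stopping times
\[
\sigma:=\min_{z\in B_h}\tau_{x+z},\qquad\sigma':=\sup_{z\in B_h}\tau_{x+z}.
\]
By the preceding observation, $cf_n^*(x)\le\P(n\le\sigma'\le n+\nu)$. Summing
over $n$, and applying the same observation at time $\sigma$, we get
\begin{equation}\label{contact}
\sum_{n=1}^\infty f_n^*(x)\le\frac{\nu+1}c,\qquad
c\,\P(\sigma\le l-\nu)\le\P(\sigma'\le l).
\end{equation}
Moreover, by the Markov property,
\begin{equation}\label{sandwich}
\E[f_k^*(x+S_l);\,\sigma>l]\le f^*_{k+l}(x)\le\E[f_k^*(x+S_l);\,\sigma'>l].
\end{equation}

Put $\theta=c/16$. Using Lemma~\ref{Lsmooth}, choose $\delta\in(0,1)$ such
that $\Delta(j,l-j)\le1/4$ whenever $(1-\delta)l\le j<l$. Then choose $n_0$
such that $\delta[\theta n]-\nu-1\ge\delta\theta n/2$ for $n\ge n_0$.

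Fix $N$, and let $\Gamma:=\max_{j\le N}j\|f_j^*\|$ be attained at $j=n$. If
$n<n_0$, then $\Gamma\le n_0$. Assume that $n\ge n_0$ and $\Gamma>0$, and put
\[
l=[\theta n],\qquad k=n-l,\qquad\lambda=\frac\Gamma{(1-\theta)n}.
\]
Then $\|f_k^*\|\le\lambda$. Since $\|f_n^*\|=(1-\theta)\lambda$, there is $x$
with $f_n^*(x)\ge(1-2\theta)\lambda$. For this $x$ the upper bound in
\eqref{sandwich} forces
\[
\P(\sigma'\le l)\le2\theta\qquad\text{and}\qquad
\E f_k^*(x+S_l)\ge(1-2\theta)\lambda.
\]
Let $(1-\delta)l\le j\le l-\nu$. By the lower bound in \eqref{sandwich},
together with \eqref{Delta} and \eqref{contact},
\[
f^*_{k+j}(x)\ge\E f_k^*(x+S_j)-\lambda\P(\sigma\le l-\nu)
\ge\Bigl(1-2\theta-\frac14-\frac{2\theta}c\Bigr)\lambda\ge\frac\Gamma{2n}.
\]
There are at least $\delta\theta n/2$ such $j$. The first inequality in
\eqref{contact} therefore gives $\Gamma\le4(\nu+1)/(c\delta\theta)$. Neither
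this bound nor $n_0$ depends on $N$ or $D$, so \eqref{star} is proved.

\subsection{Proof of (\ref{scaling}) and (\ref{local})}

Put $F_n(t):=nb_n^{-1}\P(\tau_x=[nt])$. By monotonicity,
$\P(\tau_x>nt)/b_n$ is bounded for $t$ in compact subsets of $(0,\infty)$.
Hence \eqref{equi} shows that the $F_n$ are asymptotically equicontinuous on
such sets. Averaging \eqref{equi} over $m\le\delta n$, with a small fixed
$\delta$, shows that they are also bounded there.

By the Arzel\`a--Ascoli theorem, every subsequence of $F_n$ has a further
subsequence that converges locally uniformly to a continuous function $F$.
Summing the local probabilities, we find $\int_s^tF(y)\,dy=L(s)-L(t)$ for $s$
and $t$ in the given dense set. Thus $F$ is uniquely determined and $F=-L'$,
which proves \eqref{scaling}. Under \eqref{tail} we take $b_n=\P(\tau_x>n)$
and $L(t)=t^{-\gamma}$, and obtain \eqref{local} at $t=1$.\qed

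\begin{remark}
In case (b), Theorem~\ref{T1} allows us to repeat this argument for
differences of every order. So \eqref{tail} with $\gamma>0$ implies
\[
\nabla_1^k\,\P(\tau_x>n)\sim\gamma(\gamma+1)\cdots(\gamma+k-1)\,n^{-k}\,
\P(\tau_x>n).
\]
In particular, $\P(\tau_x=n)$ is eventually decreasing and convex.
\end{remark}

\section{Proof of Theorem \ref{T4}}

The walk $\{Z_{n2^{-j}}\}_{n\ge0}$ has a positive characteristic function, so
it satisfies \eqref{sector} with $M=1$. Let $\tau_x^{(j)}$ be its exit time.
The paths of $Z$ are right-continuous and the complement of $D$ is open. Hence
$2^{-j}\tau_x^{(j)}$ decreases to $\zeta_x$ as $j\to\infty$, and
$u_j(t):=\P(\tau_x^{(j)}>2^jt)$ converges to $u(t):=\P(\zeta_x>t)$ at the
continuity points of $u$.

The $k$-th difference quotients of $u_j$ with step $2^{-j}$ therefore converge
to $u^{(k)}$ in the sense of distributions. By Theorem~\ref{T1}, $u^{(k)}$ is
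a function bounded in modulus by $C(d,k,1)t^{-k}u(t/2)$. This holds for every
$k$, and $u$ is monotone, so $u$ is smooth on $(0,\infty)$.\qed

\section{Discussion and concluding remarks}

In \cite{VW07} the value of $\P(\tau_0=n)$ is found by locating the walk just
before the exit. Its distance from the boundary may be bounded, of order
$c_n$, or in between, and each possibility needs its own argument. The proofs
above never examine the last step. They compare the events $\{\tau_x=n\}$ and
$\{\tau_x=n+m\}$ by inserting the extra time in the middle of the path. For
this reason neither the tails of $X$ nor the fine structure of the boundary
enter.

Simple examples show the role of our hypotheses. Let $X$ be uniform on
$\{\pm e_1,\dots,\pm e_d\}$, and let $D$ be the open $\ell^1$-ball of radius
$n$. Then $\P(\tau_0=n)\to1$ as $d\to\infty$, so the constant in
Theorem~\ref{T1} must depend on $d$. Now send $e_1,\dots,e_d$ to rationally
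independent real numbers. The same example becomes a symmetric walk on the
line leaving a finite set, so convexity cannot be dropped even for $d=1$.

Symmetry cannot be replaced by $\E X=0$ in Theorem~\ref{T1}. Indeed, a
centered $X$ may equal $-1$ with probability arbitrarily close to one. For
$D=(0,\infty)$ and $x=n$, the probability $\P(\tau_x=n)$ is then close to one.

In the non-lattice case of Theorem~\ref{T2}(c) some condition on $D$ is
necessary. Let $X$ be uniform on $\{\pm1,\pm\sqrt2\}$, and let the complement
of $D$ be $\{i+j\sqrt2:\ i,j\in\Z,\ i+j\le0\}$. Then $X$ is aperiodic and
belongs to $\mathcal D$, while $\tau_0$ is distributed as the ladder epoch of
the simple random walk. So \eqref{tail} holds, but $\P(\tau_0=n)=0$ for odd
$n\ge3$.

When $a=0$ we have $f_n^*=f_n$ and $\sigma=\sigma'=\tau_x$.
Lemma~\ref{Lpigeon} and Section~\ref{Sc} then use only the Markov property and
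closeness in total variation. Consequently, \eqref{equi} and its corollaries
hold for the exit time from any set of any Markov chain whose transition
probabilities satisfy
\[
\sup_y\|P^l(y,\cdot)-P^{l+m}(y,\cdot)\|_{\mathrm{TV}}\to0
\quad\text{as }m/l\to0.
\]

Finally, we note what is not covered. For $\gamma=0$ relation \eqref{local} is
only an upper bound. We do not treat one-dimensional walks that satisfy
Spitzer's condition but none of (a)--(c). The case $\alpha=1$, left open in
\cite{VW07}, is included when $S_n/c_n$ converges without centering, but not
when the centering dominates $c_n$.

\end{document}
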